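\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\GGG}{{\mathcal G}}
\newcommand{\GGC}{{\mathcal G}^{\CC}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\HHC}{{\mathcal H}^{\CC}}
\newcommand{\XXX}{{\mathcal X}}
\newcommand{\hlie}{{\mathfrak h}}
\newcommand{\klie}{{\mathfrak k}}
\newcommand{\plie}{{\mathfrak p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}{\overline{\partial}}
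\newcommand{\wo}{\widehat{\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title[The relative Hitchin--Kobayashi correspondence]
{A short proof of the relative Hitchin--Kobayashi correspondence for
principal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative Hitchin--Kobayashi correspondence of Bradlow,
Garc\'{\i}a-Prada and Mundet i Riera compares the stability of a principal
pair with respect to a subgroup of the gauge group with the solvability of
the vortex equation for that subgroup. We prove it by one compactness
argument in $L^1$ and one unconstrained minimization. The proof includes
an elementary derivation of the Uhlenbeck--Yau regularity theorem.
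Existence of a smooth solution requires a condition on the subgroup which
is missing from the original statement, as we show by a counterexample.
Our condition is weaker than the one used tacitly in the original proof,
and it holds in all the original examples. The remaining assertions, and
the existence of a variational solution, are proved without it.
\end{abstract}

\maketitle

\section{Introduction}

A stable holomorphic bundle over a compact Kaehler manifold carries a
Hermitian--Einstein metric \cite{NS,D,UY}. This theorem has been extended
to bundles with a section \cite{Br,Ba}, and then by Mundet i Riera
\cite{M} to principal pairs, where the section takes values in a Kaehler
fibration. Bradlow, Garc\'{\i}a-Prada and Mundet i Riera
\cite[Theorem 4.1]{BGM} stated a relative version, in which only a subgroup
$\HHH$ of the gauge group acts. It brings Higgs bundles, coherent systems
and twisted triples into one framework.

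The analysis behind these results is long. The proof in \cite{BGM} is a
sketch which rests on \cite{M}, and through it on \cite{Br,Si,UY}. It
minimizes a functional $\Psi$ under a constraint on the curvature, after
proving Simpson's $C^0$ properness estimate on the constrained set.
L\"ubke and Teleman \cite{LT} use the continuity method instead. They treat
the subgroups defined by normal subgroups of the structure group, under an
extra completeness condition on the action on the fibre. For vector
bundles, Jonsson, McCleerey and Shivaprasad \cite{JMS} prove properness of
$\Psi$ on a Sobolev space and conclude with the heat flow, and there is a
recent iterative proof \cite{FXYY}. All these arguments invoke the theorem
of Uhlenbeck and Yau on weakly holomorphic subbundles. Its simplified proof
by Popovici \cite{P} is a paper in itself, and uses currents and Shiffman's
theorem on separately meromorphic functions.

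Our aim is a short proof which contains all of this analysis. It has three
parts. First, stability is equivalent to linear growth of $\Psi$ in the
$L^1$ norm. This needs no constraint, no elliptic estimate and no
regularity of the subgroup. Second, we add to $\Psi$ a power of the $L^p$
norm of the moment map. The sum has a minimum, and the Fredholm alternative
shows that the moment map vanishes there. No flow, perturbed equation or
resolution of singularities is needed. Third, we obtain the theorem of
Uhlenbeck and Yau from a contraction in one variable and an expansion in
orthogonal polynomials. Apart from basic real and complex analysis and
linear elliptic theory, we use only the Chern--Weil formula for the degree
and E.~E.~Levi's extension theorem.

One correction is necessary. \emph{As printed, the existence assertion of
\cite[Theorem 4.1]{BGM} is false}: in Section \ref{ss:counter} we give a
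simple stable pair for which there is no smooth solution, nor even one of
class $L^2_2$. We prove existence of a smooth solution when the orthogonal
projection onto the Lie algebra of $\HHH$ is a bundle map plus a smoothing
operator. The proof in \cite{BGM} tacitly assumes that it is a bundle map
(Remark \ref{rk:tacit}), and all the examples in \cite{BGM} satisfy our
condition. For arbitrary subgroups we prove the converse implication,
uniqueness, and the existence of a minimizer of $\Psi$.

Several ideas are borrowed. The destabilizing limit is due to Uhlenbeck
and Yau \cite{UY} and Simpson \cite{Si}. Taking it without a curvature
bound, by lower semicontinuity, is the method of \cite{JMS}, which is the
closest precedent for our first part. The test direction at the minimum
is Bradlow's \cite{Br}, and the transport of properness along an orbit is
from \cite{M}. Gradient estimates by rescaling are standard
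(cf.\ \cite{Si,JW}). In the third part, restriction to lines comes from
\cite{UY,P}, and polynomial expansion from the Bernstein--Siciak theory
of separately holomorphic functions (see \cite{JP}). To our knowledge the
penalized minimization, the proof of Lemma \ref{lem:eps}, the estimates
for nonlocal subgroups and the counterexample are new.

Sections \ref{sect:pairs} and \ref{sect:sub} set up the problem. The Main
Theorem is stated and proved in Section \ref{sect:main}, examples are in
Section \ref{sect:examples}, and the regularity theorem is proved in the
Appendix, which is independent of the rest.

\section{Principal pairs}\label{sect:pairs}

\subsection{Geometric setting}
Let $X$ be a compact connected Kaehler manifold of dimension $n\ge1$. Let
$K$ be a compact connected Lie group with complexification $G$, let
$P_K\to X$ be a principal $K$-bundle, and let $P_G=P_K\times_KG$. Their
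gauge groups are $\GGG$ and $\GGC$. A faithful unitary representation of
$K$ gives a Hermitian vector bundle $W$, an inclusion
$\ad P_G\subset\End W$ and the metric $\la a,b\ra=\Tr(ab^*)$. Put
$\plie=i\ad P_K$. Each $g\in\GGC$ is uniquely of the form $ke^s$ with
$k\in\GGG$ and $s\in\Omega^0(\plie)$. We write
$$\ell(g)=s=\tfrac12\log(g^*g).$$
We denote the $L^2$ product by $(\ ,\ )$, the $L^r$ norm by $\|\ \|_r$, and
the space of sections with $k$ derivatives in $L^r$ by $L^r_k$. We fix
$p>2n$, so that $L^p_2$ embeds compactly in $C^{1,\alpha}$ for some
$\alpha>0$.

Let $\Y$ be a Kaehler manifold with a holomorphic action of $G$, whose
restriction to $K$ is Hamiltonian with equivariant moment map
$\mu:\Y\to\klie^*\simeq\klie$. The sign is that of \cite{M}: for
$s\in i\klie$, the gradient of $\la i\mu,s\ra$ is the vector field generated
by $s$. A {\bf pair} $y=(A,\Phi)$ is a connection $A$ on $P_K$ with
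curvature of type $(1,1)$, together with a holomorphic section $\Phi$ of
$P_K\times_K\Y$. The group $\GGC$ acts on pairs, with
$\db_{gA}=g\circ\db_A\circ g^{-1}$ and
$\partial_{gA}=(g^*)^{-1}\circ\partial_A\circ g^*$ on $W$. We write
$s\cdot\Phi$ for the infinitesimal action of $s$ on $\Phi$.

\subsection{The moment map and its integral}
Fix $c\in\Omega^0(\ad P_K)$, to be specified in Section \ref{sect:sub},
and set
$$m(y)=i\bigl(\Lambda F_A+\mu(\Phi)-c\bigr)\in\Omega^0(\plie).$$
Then $m(ky)=km(y)k^{-1}$ if $k\in\GGG$ commutes with $c$. For
$\xi\in\Omega^0(\plie)$ the path $e^{t\xi}A$ has initial velocity
$\partial_A\xi-\db_A\xi$. The Kaehler identities therefore give
\begin{equation}\label{eq:L}
L_y\xi:=\frac{d}{dt}\Big|_{t=0}m(e^{t\xi}y)=d_A^*d_A\xi+Q\xi,
\qquad \la Q\xi,\eta\ra=\la\xi\cdot\Phi,\eta\cdot\Phi\ra .
\end{equation}
Thus $L_y$ is symmetric and nonnegative. For Hermitian $s$ we have
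$|d_As|^2=2|\db_As|^2$ and $\db_{e^{ts}A}s=e^{t\ad s}\db_As$, so
\begin{equation}\label{eq:q}
\frac{d}{dt}\bigl(m(e^{ts}y),s\bigr)=q_t(s)
:=2\|e^{t\ad s}\db_As\|_2^2+\|s\cdot e^{ts}\Phi\|_2^2 .
\end{equation}
The {\bf integral of the moment map}, $\int_0^1(m(e^{ts}y),s)\,dt$, equals
\begin{equation}\label{eq:Psi}
\Psi_y(s)=(m(y),s)+\int_0^1(1-t)\,q_t(s)\,dt .
\end{equation}
These formulas define $q_t(s)\in[0,\infty]$ and
$\Psi_y(s)\in(-\infty,\infty]$ for every $s\in L^1_1(\plie)$. Since
$q_t(Ts)=T^2q_{tT}(s)$, we have
\begin{equation}\label{eq:ray}
\frac{\Psi_y(Ts)}{T}=(m(y),s)+\int_0^T\Bigl(1-\frac tT\Bigr)q_t(s)\,dt .
\end{equation}
As $T\to\infty$ this increases to
\begin{equation}\label{eq:w}
w_y(s):=(m(y),s)+\int_0^\infty q_t(s)\,dt .
\end{equation}

\begin{lemma}\label{lem:cocycle}
Let $g$ be a complex gauge transformation of class $L^p_2$ and let
$s\in L^2_1(\plie)$ be bounded. If both commute with $c$, then
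$$\Psi_y(\ell(e^sg))=\Psi_y(\ell(g))+\Psi_{gy}(s).$$
\end{lemma}

\begin{proof}
In each fibre, the function
$\la ic,\ell(g)\ra=\sum_\gamma\gamma\log|\det(g|_{\Ker(ic-\gamma)})|$
is additive on the centralizer of $c$. So we may take $c=0$. Both sides
are continuous along uniformly bounded sequences $s_j\to s$ which converge
in $L^2_1$ and almost everywhere. So we may take $s$ smooth.

On the group of $L^p_2$ complex gauge transformations, let $\vartheta$ be
the 1-form with value $\operatorname{Re}(m(gy),\xi)$ on the tangent vector
$\xi g$. It is invariant under left translation by unitary gauge
transformations and vanishes along their orbits. Hence it is the pullback
by $\ell$ of a form on the vector space $L^p_2(\plie)$, and $d\vartheta$ is
determined by its values on right invariant fields given by Hermitian
$\xi,\eta$. Their bracket is skew-Hermitian, so
$d\vartheta(\xi,\eta)=(L_{gy}\xi,\eta)-(L_{gy}\eta,\xi)=0$. Integration
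along rays gives $\vartheta=d(\Psi_y\circ\ell)$. Now integrate along
$t\mapsto e^{ts}g$.
\end{proof}

\subsection{Maximal weights}
Let $X_0\subset X$ be the complement of an analytic set of codimension at
least two. A section $\chi\in\Omega^0(X_0;\ad P_K)$ {\bf induces a
holomorphic filtration} if $i\chi$ has constant eigenvalues
$\alpha_1<\dots<\alpha_r$ on $W$ and, for each $k$, the sum $W^k$ of the
first $k$ eigenbundles is $\db_A$-holomorphic. In terms of the orthogonal
projection $\Pi_k$ onto $W^k$, this means $(1-\Pi_k)\db_A\Pi_k=0$. As in
\cite{M,BGM}, the degree of $W^k$ is the finite number given by the
Chern--Weil formula (see \cite{UY} or \cite[Lemma 3.2]{Si}):
\begin{equation}\label{eq:CW}
\deg W^k=\int_{X_0}\bigl(\la i\Lambda F_A,\Pi_k\ra-|\db_A\Pi_k|^2\bigr).
\end{equation}
Put
$\deg\chi=\alpha_r\deg W+\sum_{k<r}(\alpha_k-\alpha_{k+1})\deg W^k$ and
$\lambda(\Phi;\chi)=\lim_{t\to\infty}\la\mu(e^{it\chi}\Phi),\chi\ra$.
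The {\bf maximal weight} of $\chi$ is
$$\lambda_c(y;\chi)=\deg\chi+\int_{X_0}\lambda(\Phi;\chi)
-\int_{X_0}\la\chi,c\ra\ \in(-\infty,\infty].$$

\begin{lemma}\label{lem:weights}
If $\chi$ induces a holomorphic filtration, then $u=i\chi$ is bounded,
lies in $L^2_1$ on $X$, and $w_y(u)=\lambda_c(y;\chi)$. Conversely, every
$u\in L^1_1(\plie)$ with $w_y(u)<\infty$ is almost everywhere of this form.
\end{lemma}

\begin{proof}
Suppose first that $u\in L^1_1(\plie)$ has constant eigenvalues
$\alpha_1<\dots<\alpha_r$. Then each $\Pi_k$ is a polynomial in $u$, and
$u=\alpha_r+\sum_{k<r}(\alpha_k-\alpha_{k+1})\Pi_k$. Let $\beta_{ab}$ be
the block of $\db_Au$ which maps the $b$-th eigenspace to the $a$-th. On
this block $\ad u$ acts by $\alpha_a-\alpha_b$. Differentiating the minimal
polynomial of $u$ gives $\beta_{aa}=0$. The $(a,b)$ block of $\db_A\Pi_k$ is
$-\beta_{ab}/|\alpha_a-\alpha_b|$ if exactly one of $a,b$ is at most $k$,
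and is zero otherwise. Hence $(1-\Pi_k)\db_A\Pi_k=0$ for all $k$ if and
only if $\beta_{ab}=0$ for all $a>b$. In that case
\begin{equation}\label{eq:blocks}
2\int_0^\infty|e^{t\ad u}\db_Au|^2dt
=\sum_{a<b}\frac{|\beta_{ab}|^2}{\alpha_b-\alpha_a}
=\sum_{k<r}(\alpha_{k+1}-\alpha_k)|\db_A\Pi_k|^2 .
\end{equation}

Let $\chi$ induce a holomorphic filtration. By \eqref{eq:CW}, $d_Au$ is
square integrable on $X_0$. Almost every coordinate line misses
$X\setminus X_0$, so $u\in L^2_1$ on $X$. The equality
$w_y(u)=\lambda_c(y;\chi)$ follows from \eqref{eq:CW}, \eqref{eq:blocks} and
$$\lambda(\Phi;\chi)=\la i\mu(\Phi),u\ra+\int_0^\infty|u\cdot e^{tu}\Phi|^2dt .$$

Conversely, let $w_y(u)<\infty$. At almost every point, $\db_Au$ must lie
in the sum of the negative eigenspaces of $\ad u$. For $z\notin\RR$ the
chain rule then gives
$$\db\Tr(u-z)^{-1}=-\Tr\bigl((u-z)^{-2}\db_Au\bigr)=0 .$$
So $\Tr(u-z)^{-1}$ is constant on $X$. Taking $z$ in a countable dense set
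shows that $u$ has constant eigenvalues. By the first paragraph,
$\Pi_k\in L^2_1$ and $(1-\Pi_k)\db_A\Pi_k=0$. Now apply Theorem
\ref{thm:UY} of the Appendix to each $\Pi_k$.
\end{proof}

\section{Subgroups of the gauge group}\label{sect:sub}

\subsection{The subgroup setting}
Let $\HHH\subset\GGG$ and $\HHC\subset\GGC$ be Lie subgroups with
$\HHH\subset\HHC$ and with Lie algebras $\hlie$ and $\hlie^\CC$. Let
$\XXX_\HHH$ be an $\HHC$-invariant set of pairs. Following \cite{BGM}, we
call these data a {\bf subgroup setting} if:
\begin{itemize}
\item[(S1)] $\hlie^\CC=\hlie\otimes\CC$;
\item[(S2)] $\exp$ induces an isomorphism $i\hlie\simeq\HHC/\HHH$;
\item[(S3)] $\Omega^0(\ad P_K)=\hlie\oplus\hlie^\perp$ is an
$L^2$-orthogonal splitting of Fr\'echet spaces;
\item[(S4)] $d_A\hlie\subset\Omega^1(X)\wo\hlie$ whenever
$(A,\Phi)\in\XXX_\HHH$.
\end{itemize}
Here $\Omega^1(X)\wo\hlie$ is the closed span in $\Omega^1(\ad P_K)$ of the
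products of 1-forms with elements of $\hlie$. Our proofs do not use (S4).

Let $\pi$ be the projection onto $\hlie$, extended complex linearly. It
extends to an orthogonal projection on $L^2$. It commutes with $\Ad k$ for
$k\in\HHH$, hence with $\ad s$ for $s\in\hlie^\CC$. By (S2), each element
of $\HHC$ is $ke^s$ with $k\in\HHH$ and $s\in i\hlie$. Define
$$\EEE=\{s\in L^1_1(\plie)\mid (s,i\eta)=0
\text{ for all }\eta\in\hlie^\perp\}.$$
The smooth elements of $\EEE$ form $i\hlie$.

\subsection{The vortex equation and stability}
From now on $c$ is a {\bf central} element of $\hlie$, that is, one fixed
by $\Ad\HHH$. The projection of any central element of $\klie$ is an
example. All of $\HHC$ commutes with $c$. The {\bf vortex equation} for
$h\in\HHC$ is
\begin{equation}\label{eq:vortex}
\pi\bigl(\Lambda F_{hA}+\mu(h\Phi)\bigr)=c,
\qquad\text{that is,}\qquad \pi m(hy)=0 .
\end{equation}

\begin{definition}
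A pair $y$ is {\bf simple} if no nonzero pointwise semisimple element of
$\hlie^\CC$ fixes it infinitesimally. It is {\bf $(\HHH,c)$-stable} if
$\lambda_c(y;\chi)>0$ for every $X_0$ and every nonzero
$\chi\in\Omega^0(X_0;\ad P_K)$ which induces a holomorphic filtration and
is $L^2$-orthogonal to $\hlie^\perp$.
\end{definition}

These are the definitions of \cite{BGM}, where the exclusion of zero is
understood. Simplicity is constant along $\HHC$-orbits. By Lemma
\ref{lem:weights},
\begin{equation}\label{eq:stable}
y\text{ is stable}\iff w_y(u)>0\text{ for all nonzero }u\in\EEE .
\end{equation}

\subsection{Almost local subgroups}
\begin{definition}
We call $\HHH$ {\bf almost local} if $\pi=\sigma+R$, where $\sigma$ is a
smooth bundle endomorphism of $\ad P_K$ and $R$ is an integral operator
with smooth kernel.
\end{definition}

\begin{remark}\label{rk:tacit}
The last step in the proof of \cite[Lemma 4.4]{BGM} uses that
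$\Omega^1(X)\wo\hlie$ is orthogonal to $\Omega^1(X)\wo\hlie^\perp$. This
forces $\hlie$ and $\hlie^\perp$ to be orthogonal at every point. Then
$\pi$ is $C^\infty(X)$-linear, which is the case $R=0$. The same case
results if one reads $\wo$ as a tensor product of $C^\infty(X)$-modules.
\end{remark}

\begin{lemma}\label{lem:algebra}
Let $\HHH$ be almost local, $s\in\hlie$ and
$\xi,\eta\in\Omega^0(\ad P_K)$. Then $\sigma$ is an orthogonal projection,
$R$ is self-adjoint, both commute with $\ad s$, and
$$[R\xi,\sigma\eta]=0,\qquad [s,R\sigma\xi]=0 .$$
\end{lemma}

\begin{proof}
A bundle endomorphism which is compact on $L^2$ is zero. This applies to
$\sigma^2-\sigma$, $\sigma^*-\sigma$ and $[\sigma,\ad s]$, since the same
expressions in $\pi$ vanish. It also applies to the map
$\eta\mapsto[R\xi,\sigma\eta]=R[\xi,\pi\eta]-[R\xi,R\eta]$. Finally,
$[s,R\sigma\xi]=R[s,\sigma\xi]=R[\sigma s,\sigma\xi]$, and this vanishes
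because $([\sigma s,\sigma\xi],R\eta)=(\sigma s,[\sigma\xi,R\eta])=0$ for
all $\eta$.
\end{proof}

\section{The Main Theorem}\label{sect:main}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(\HHH,\HHC,\XXX_\HHH)$ be a subgroup setting, let $c\in\hlie$ be
central, and let $y\in\XXX_\HHH$ be a simple pair.
\begin{enumerate}
\item If $y$ is $(\HHH,c)$-stable, then $\Psi_y$ attains its minimum on
$\EEE$. If moreover $\HHH$ is almost local, then \eqref{eq:vortex} has a
solution $h\in\HHC$.
\item If \eqref{eq:vortex} has a solution $h\in\HHC$, then $y$ is
$(\HHH,c)$-stable.
\item If $h,h'\in\HHC$ are solutions, then $h'=kh$ for some $k\in\HHH$.
\end{enumerate}
\end{theorem}

A minimizer $s$ in (1) is a variational solution: if it is smooth, Lemma
\ref{lem:cocycle} shows that $e^s$ solves \eqref{eq:vortex}.

\subsection{Preliminaries}
\begin{lemma}\label{lem:compact}
Let $s_j\in\EEE$, and suppose that $\|s_j\|_1+\int_0^{1/2}q_t(s_j)\,dt$ is
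bounded. Then a subsequence converges in $L^1$ to some $s\in\EEE$, and
along it $q_t(s)\le\liminf q_t(s_j)$ for every $t$.
\end{lemma}

\begin{proof}
The eigenvalues of $\ad s_j$ are at least $-2|s_j|$, and
$2\int_0^{1/2}e^{-4ta}dt\ge(1+2a)^{-1}$ for $a\ge0$. Hence both
$$\rho_j=(1+2|s_j|)^{1/2}\qquad\text{and}\qquad
\beta_j=\rho_j^{-1}\db_As_j$$
are bounded in $L^2$, and $s_j$ is bounded in $L^1_1$. By Rellich's theorem
we may assume that $s_j\to s$ in $L^1$ and almost everywhere, and that
$\beta_j\to\beta$ weakly in $L^2$. Then $\rho_j\to\rho=(1+2|s|)^{1/2}$ in
$L^2$, so $\db_As=\rho\beta\in L^1$. As $s$ is Hermitian, $s\in\EEE$.

On any set where $s$ is bounded and $s_j\to s$ uniformly,
$e^{t\ad s_j}\rho_j\beta_j$ converges weakly in $L^2$ to
$e^{t\ad s}\db_As$. By Egorov's theorem such sets exhaust $X$ up to a null
set. This gives the inequality for the first term of $q_t$. Fatou's lemma
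gives it for the second.
\end{proof}

\begin{prop}\label{prop:proper}
A pair $y$ is stable if and only if there are $\delta,C>0$ with
$$\Psi_y(s)\ge\delta\|s\|_1-C\qquad\text{for all }s\in\EEE .$$
In that case $\Psi_y$ attains its minimum on $\EEE$.
\end{prop}

\begin{proof}
The inequality gives $w_y(u)\ge\delta\|u\|_1$, hence stability. If no such
constants exist, choose $s_j\in\EEE$ with $\Psi_y(s_j)<T_j/j-j$, where
$T_j=\|s_j\|_1$. Since $\Psi_y(s_j)\ge-\|m(y)\|_\infty T_j$, we have
$T_j\to\infty$. By \eqref{eq:ray}, $u_j=s_j/T_j$ satisfies
$$(m(y),u_j)+\int_0^{T_j}\Bigl(1-\frac t{T_j}\Bigr)q_t(u_j)\,dt<\frac1j .$$
Lemma \ref{lem:compact} and Fatou's lemma give $u\in\EEE$ with $\|u\|_1=1$
and $w_y(u)\le0$. By \eqref{eq:stable}, $y$ is not stable. For the last
assertion, apply the same two lemmas to a minimizing sequence.
\end{proof}

\subsection{Stability implies existence of solutions}
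In this subsection $\HHH$ is almost local. Then $\pi$ is bounded on $L^p$
and on $L^p_2$, and $\MMM=\pi L^p_2(\plie)\subset\EEE$ is the $L^p_2$
closure of $i\hlie$. We need one a priori estimate, which uses the
following Liouville theorem.

\begin{lemma}\label{lem:liouville}
Let $H$ be a positive Hermitian matrix function on $\CC^n$, locally of
class $L^p_2$, with $H$ and $H^{-1}$ bounded. If
$\sum_j\partial_{\bar j}(H^{-1}\partial_jH)=0$, then $H$ is constant.
\end{lemma}

\begin{proof}
Put $H_j=\partial_jH$. The equation gives
$$\sum_j\partial_{\bar j}\partial_jH=\sum_jH_j^*H^{-1}H_j\ge0,\qquad
\sum_j\partial_{\bar j}\partial_jH^{-1}
=\sum_jH^{-1}H_jH^{-1}H_j^*H^{-1}\ge0 .$$
The averages of a bounded subharmonic function over the balls $B_r(0)$ tend
to its supremum as $r\to\infty$, because moving the centre changes them by
$o(1)$. Apply this to $\la Hv,v\ra$ for constant vectors $v$. The averages
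of $H$ tend to a matrix $H_\infty$, and $H\le H_\infty$ everywhere. The
averages of $|H_\infty-H|$ therefore tend to zero, so those of $H^{-1}$
tend to $H_\infty^{-1}$. The same argument now gives
$H^{-1}\le H_\infty^{-1}$. Thus $H=H_\infty$.
\end{proof}

\begin{prop}\label{prop:apriori}
A subset of $\MMM$ on which $\|s\|_1+\|\pi m(e^sy)\|_p$ is bounded is
bounded in $L^p_2$. If $s\in\MMM$ and $\pi m(e^sy)=0$, then $s$ is smooth.
\end{prop}

\begin{proof}
Write $m=m(e^sy)$, $a=\sigma s$ and $b=Rs$. Then $s=a+b$, the section $b$
is bounded in $C^\infty$, and $[a,b]=0$ by Lemma \ref{lem:algebra}.

\emph{Step 1: the $C^0$ bound.}
Let $\nu=R\sigma\xi$, where $\xi\in\Omega^0(\plie)$ and $\|\xi\|_1\le1$.
Then $\nu$ is bounded in $C^\infty$ and commutes with $s$. By \eqref{eq:q}
at the pair $e^\nu y$, we have $(m-m(e^\nu y),s-\nu)\ge0$. With H\"older's
inequality this gives
$$(\sigma Rm,\xi)=(m,\nu)\le(\pi m,s)+C\le C(1+\|s\|_\infty^{1/p}).$$
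Since $\xi$ is arbitrary and $\sigma m=\sigma\pi m-\sigma Rm$, we get
\begin{equation}\label{eq:sigmam}
\|\sigma m\|_p\le C(1+\|s\|_\infty^{1/p}).
\end{equation}
Let $\rho=(1+|a|^2)^{1/2}$ and $\Delta=d^*d$. For every unitary connection
$\nabla$,
$$\rho\Delta\rho=\la\nabla^*\nabla a,a\ra-|\nabla a|^2+|d\rho|^2
\le\la\nabla^*\nabla a,a\ra .$$
Integrating \eqref{eq:L} along the path $e^{ta}e^by$, $0\le t\le1$, we find
$\rho\Delta\rho\le\la m-m(e^by),a\ra$. As $a=\sigma a$, it follows that
$\Delta\rho\le|\sigma m|+C$. The Green function of $\Delta$ can be taken
nonnegative, and it is bounded in $L^{p/(p-1)}$ uniformly in its pole. Hence
$$\|s\|_\infty\le C(1+\|\rho\|_1+\|\sigma m\|_p)
\le C(1+\|s\|_\infty^{1/p}).$$
So $\|s\|_\infty$ is bounded, and by \eqref{eq:sigmam} so is
$\|\sigma m\|_p$.

\emph{Step 2: an elliptic equation.}
Put $H=e^{2s}$ and
$\theta=H^{-1}\partial_AH=\int_0^2e^{-t\ad s}\partial_As\,dt$. Then
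$e^{-s}F_{e^sA}e^s=F_A+\db_A\theta$. Since $\sigma$ commutes with $\ad s$,
the section $\sigma(i\Lambda\db_A\theta)$ equals $e^{-s}(\sigma m)e^s$ plus
a smooth function of $x\in X$ and $s(x)$. For the other component we have
\begin{align*}
(1-\sigma)\db_A\theta&=\db_A\bigl((1-\sigma)\theta\bigr)
+\db_A\sigma\wedge\theta,\\
(1-\sigma)\theta&=\int_0^2e^{-t\ad s}
\bigl(\partial_Ab+(\partial_A\sigma)s\bigr)dt .
\end{align*}
Therefore
\begin{equation}\label{eq:H}
i\Lambda\db_A(H^{-1}\partial_AH)=e^{-s}(\sigma m)e^s+B,
\end{equation}
where $B$ is a smooth function of $x$, $s$, $d_As$ and the 2-jet of $b$,
and is affine in $d_As$. In particular $|B|\le C(1+|d_AH|)$. The left side
is $H^{-1}\partial_A^*\partial_AH$ plus a term quadratic in $d_AH$.

\emph{Step 3: the higher bounds.}
Suppose that $N=\|d_AH\|_\infty$ tends to infinity along a sequence. Use a
unitary frame and holomorphic coordinates centred at a point where the
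maximum is attained, and dilate the coordinates by $N$. The rescaled $H$
are bounded in $C^1$. On a fixed ball, the rescaled right side of
\eqref{eq:H} has $L^p$ norm $O(N^{2n/p-2}+N^{-1})$. By the interior $L^p$
estimate, a subsequence converges weakly in $L^p_2$ and strongly in $C^1$
on each ball. After a linear change of coordinates, the limit satisfies the
hypotheses of Lemma \ref{lem:liouville}. But its derivative at the origin
has norm one, a contradiction.

Hence $d_AH$ is bounded. By \eqref{eq:H} and the $L^p$ estimate, $H$ and
$s$ are bounded in $L^p_2$. Finally, if $\pi m=0$ then $\sigma m=-Rm$ is
smooth, as is $b$. Starting from $H\in C^{1,\alpha}$, Schauder theory
applied to \eqref{eq:H} shows that $H$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The first assertion is in Proposition \ref{prop:proper}. For the second,
consider on $\MMM$ the functional
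$$\FFF(s)=\Psi_y(s)+\frac1p\|\pi m(e^sy)\|_p^p .$$
By Propositions \ref{prop:proper} and \ref{prop:apriori}, a minimizing
sequence has a subsequence $s_j$ converging to some $s\in\MMM$, weakly in
$L^p_2$ and strongly in $C^1$. Then $\Psi_y(s_j)\to\Psi_y(s)$, and
$m(e^{s_j}y)\to m(e^sy)$ weakly in $L^p$. So $s$ minimizes $\FFF$. Put
$y'=e^sy$, $v=\pi m(y')$ and $L=L_{y'}$. We show that $v=0$.

For $\xi\in\MMM$ write $e^{t\xi}e^s=k_te^{s_t}$. Then $s_t\in\MMM$, and
$\Ad k_t$ fixes $c$ and commutes with $\pi$. This holds for smooth $\xi,s$
by (S2), and in general by continuity. By Lemma \ref{lem:cocycle},
$$\FFF(s_t)=\Psi_y(s)+\Psi_{y'}(t\xi)+\frac1p\|\pi m(e^{t\xi}y')\|_p^p .$$
Differentiating at $t=0$ gives
\begin{equation}\label{eq:EL}
(v,\xi)+(|v|^{p-2}v,\pi L\xi)=0\qquad\text{for all }\xi\in\MMM .
\end{equation}

Let $D=1+d_A^*d_A$, an isomorphism $L^p_2\to L^p$. The operators $L-D$ and
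$[\pi,D]=[\sigma,D]+[R,D]$ are compact from $L^p_2$ to $L^p$. Hence
$\pi L\pi+(1-\pi)D(1-\pi)$ is a compact perturbation of $D$. It is
symmetric and has index zero, so its image is the $L^2$-orthogonal
complement of its kernel. It commutes with $\pi$, so the same is true of
$\pi L:\MMM\to\pi L^p(\plie)$.

By \eqref{eq:EL}, $v$ is orthogonal to the kernel of this last operator.
Thus $v=\pi L\xi$ for some $\xi\in\MMM$. For this $\xi$, \eqref{eq:EL} reads
$$(L\xi,\xi)+\|v\|_p^p=0 .$$
As $L\ge0$, we get $v=0$. By Proposition \ref{prop:apriori} $s$ is smooth,
so $h=e^s\in\HHC$ solves \eqref{eq:vortex}.
\end{proof}

\subsection{Existence of solutions implies stability}
We return to an arbitrary subgroup setting.

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
Let $y'=hy$ satisfy $\pi m(y')=0$, and compute $q_t$ at $y'$. Suppose that
$u\in\EEE$ and $q_t(u)=0$ for some $t$. Then $\db_{hA}u=0$ and
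$u\cdot h\Phi=0$. So $u$ is smooth, lies in $i\hlie$, and fixes $y'$. Since
$y'$ is simple, $u=0$.

If $h'$ is another solution, write $h'=ke^sh$ with $k\in\HHH$ and
$s\in i\hlie$. Then $\pi m(e^sy')=0$, so
$\int_0^1q_t(s)\,dt=(m(e^sy')-m(y'),s)=0$. Hence $s=0$, which proves (3).

For nonzero $u\in\EEE$ we have $w_{y'}(u)=\int_0^\infty q_t(u)\,dt>0$. So
$y'$ is stable, and Proposition \ref{prop:proper} applies to $\Psi_{y'}$.
It remains to pass from $y'$ to $y$. Let $u\in\EEE$ be nonzero with
$w_y(u)<\infty$. By Lemma \ref{lem:weights}, $u$ is bounded and of class
$L^2_1$. The same is then true of $s_T=\ell(e^{Tu}h^{-1})$.

In the pointwise operator norm we have
$|\ell(g)|_{\rm op}=\log\max(|g|_{\rm op},|g^{-1}|_{\rm op})$. Hence
\begin{equation}\label{eq:dist}
\bigl|\,|\ell(e^\xi h^{-1})|_{\rm op}-|\xi|_{\rm op}\bigr|\le C
\qquad\text{for all }\xi\in\plie .
\end{equation}
By (S3), $u$ is an $L^2$ limit of elements $u_j\in i\hlie$. In particular it
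commutes with $c$. The sections $\ell(e^{Tu_j}h^{-1})$ lie in $i\hlie$ by
(S2). They converge to $s_T$ in $L^2$, by \eqref{eq:dist} and dominated
convergence. So $s_T\in\EEE$. Lemma \ref{lem:cocycle}, Proposition
\ref{prop:proper} and \eqref{eq:dist} now give
$$\Psi_y(Tu)=\Psi_{y'}(s_T)-\Psi_{y'}(\ell(h^{-1}))
\ge\delta'T\|u\|_1-C'$$
with $\delta'>0$. Thus $w_y(u)>0$, and $y$ is stable by \eqref{eq:stable}.
\end{proof}

\section{Examples}\label{sect:examples}

\subsection{Example 1 (Subgroups determined by the structure group)}
If $\HHH$ comes from a reduction of $P_K$ or from a normal subgroup of $K$,
then $\hlie$ is the space of sections of a subbundle, and $R=0$. This
includes the full gauge group, tensor product bundles, fixed and twisted
triples, and Higgs bundles. If $\hlie$ is finite dimensional, as for
constant gauge transformations, then $\sigma=0$. Products of these types
are also almost local. For coherent systems, for instance, $\pi$ is the
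identity on one factor and the average over $X$ on the other. So Theorem
\ref{thm:main} gives the whole correspondence for every subgroup in
\cite[\S\S6--7]{BGM}. Passing to a subgroup setting of finite codimension,
say by imposing $\int_X\Tr s=0$, changes only $R$.

\subsection{Example 2 (A stable pair with no solution)}\label{ss:counter}
\begin{prop}
There is a subgroup setting with a simple $(\HHH,0)$-stable pair for which
\eqref{eq:vortex} has no solution in $\HHC$, nor in its $L^2_2$ completion.
\end{prop}

\begin{proof}
Let $X=\RR^2/(2\pi\ZZ)^2$, with coordinates $x_1,x_2$. Let $K={\rm U}(1)$,
let $P_K$ be trivial, and let $\Y$ be a point with $\mu=0$. For $j,k\ge0$ put
$$e_j=\cos(2^jx_1),\qquad v_k=4e_{2k}+4e_{2k+1}+e_{2k+2}-e_{2k+3}.$$
The functions $\cos x_2,\sin x_2,v_0,v_1,\dots$ are mutually orthogonal.
The $L^2$ projection onto their closed span is continuous on
$C^\infty(X,\RR)$, because for every $N$ we have
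$|(f,v_k)|\le C_N4^{-kN}\|f\|_{C^N}$ and $\|v_k\|_{C^N}\le C_N4^{kN}$. Let
$V$ be the image of $C^\infty(X,\RR)$. It consists of functions of mean
zero.

Set $\HHH=\exp(iV)$ and $\HHC=\exp(V\oplus iV)$, and let $\XXX_\HHH$ be the
set of all pairs. Then $\hlie=iV$, and (S1)--(S3) hold. So does (S4), since
$\cos^2x_2+\sin^2x_2=1$ shows that $\Omega^1(X)\wo\hlie$ is all of
$\Omega^1(\ad P_K)$. Infinitesimal automorphisms of a pair are constant, and
so are sections inducing holomorphic filtrations. As $V$ is orthogonal to
the constants, every pair is simple and stable.

Since $v_0$ has mean zero, we can choose $A$ with $i\Lambda F_A=-v_0$. For
$h=ke^s$, equation \eqref{eq:vortex} is $\pi\Delta s=v_0$. Suppose that $s$
is a solution in the $L^2_2$ closure of $V$, and let $a_k$ be its
coefficient along $v_k$. Not all $a_k$ vanish, and $a_k=O(16^{-k})$ because
$\Delta s\in L^2$. From $\Delta e_j=4^je_j$ we compute
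$$(\Delta v_k,v_k)=160\cdot16^k\|e_0\|_2^2,\qquad
(\Delta v_k,v_{k+1})=-192\cdot16^k\|e_0\|_2^2,$$
and $(\Delta v_k,v_l)=0$ for $|k-l|>1$. Pairing the equation with $v_k$
gives
$$-12a_{k-1}+160a_k-192a_{k+1}=0\qquad(k\ge1).$$
Thus $a_k=\alpha(3/4)^k+\beta\,12^{-k}$. No nonzero sequence of this form
is $O(16^{-k})$.
\end{proof}

\section{Appendix: Weakly holomorphic subbundles}

\begin{theorem}[Uhlenbeck--Yau]\label{thm:UY}
Let $W\to X$ be a holomorphic Hermitian bundle, and let
$\Pi\in L^2_1(\End W)$ satisfy $\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\db\Pi=0$.
Then, outside an analytic set of codimension at least two, $\Pi$ agrees
almost everywhere with the orthogonal projection onto a holomorphic
subbundle.
\end{theorem}

The rank $k=\Tr\Pi$ is an integer valued $L^2_1$ function, hence constant.
We work in holomorphic frames. Accordingly, a {\bf weak subbundle} on an
open set of $\CC^n$ is a bounded $L^2_1$ function $\Pi$, with values in the
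idempotent $N\times N$ matrices of rank $k$, such that $(1-\Pi)\db\Pi=0$.
Its restriction to almost every coordinate slice is again a weak subbundle.
A point is {\bf regular} if near it $\Img\Pi$ agrees almost everywhere with
a holomorphic subbundle. Let $\DD$ be the unit disc, and let $\Pi_0$ be the
standard projection of $\CC^N$ onto $\CC^k$.

\subsection{Small energy}
\begin{lemma}\label{lem:eps}
There are $\varepsilon,r,C>0$, depending only on $n$ and $N$, with the
following property. If $\Pi$ is a weak subbundle on $\DD^n$ and
$\|\Pi-\Pi_0\|_{L^2_1}<\varepsilon$, then almost everywhere on $r\DD^n$ the
space $\Img\Pi$ is the graph of a holomorphic map
$f:r\DD^n\to\Hom(\CC^k,\CC^{N-k})$ with $|f|\le C$.
\end{lemma}

We first note a consequence of the lemma in dimension $n$. A point $x$ is
regular for a weak subbundle $\Pi$ if
\begin{equation}\label{eq:density}
t^{2-2n}\int_{x+t\DD^n}|d\Pi|^2\longrightarrow0\qquad\text{as }t\to0 .
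\end{equation}
Indeed, by the Poincar\'e inequality a sequence of rescalings of $\Pi$ at
$x$ converges in $L^2_1(\DD^n)$ to a constant idempotent of rank $k$, which
is conjugate to $\Pi_0$. In particular, for $n=1$ every point is regular.

\begin{proof}
\emph{Step 1: $n=1$.}
The Cauchy transform $\mathcal C$ is a right inverse of $\partial_{\bar z}$.
It maps $L^{4/3}(\DD)$ boundedly to $L^4(\DD)$, by the
Hardy--Littlewood--Sobolev inequality. Hence
$\tau\mapsto\mathcal C((\partial_{\bar z}\Pi)\tau)$ has norm
$O(\varepsilon)$ on matrix functions of class $L^4$. For small
$\varepsilon$ we can therefore solve
$\tau=1-\mathcal C((\partial_{\bar z}\Pi)\tau)$, with
$\|\tau-1\|_4=O(\varepsilon)$. Then
$$\partial_{\bar z}(\Pi\tau)=(1-\Pi)(\partial_{\bar z}\Pi)\tau=0,
\qquad\|\Pi\tau-\Pi_0\|_2=O(\varepsilon).$$
So $\Pi\tau$ is holomorphic, and uniformly close to $\Pi_0$ on
$\frac12\DD$. There its first $k$ columns span the graph of a holomorphic
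$f$ with $|f|\le1$. This graph lies in $\Img\Pi$ and has the same dimension.

\emph{Step 2: a polynomial inequality.}
Let $E$ be a measurable subset of a disc, with at least half its area. Give
$E$ the normalized area measure. We claim that every polynomial $P$ of
degree $j$ satisfies, on the whole disc,
\begin{equation}\label{eq:remez}
|P|\le(4e)^j\|P\|_{L^2(E)} .
\end{equation}
By scaling we may take the disc to be $\DD$. The average of $\log|z-a|$
over $\DD$ is $\log|a|$ if $|a|\ge1$, and $(|a|^2-1)/2$ otherwise. So the
nonnegative function $\log(1+|a|)-\log|z-a|$ has average at most
$\log2+\frac12$ over $\DD$, and at most $\log(4e)$ over $E$. Sum over the
roots $a$ of $P$ and apply Jensen's inequality to get \eqref{eq:remez}.

\emph{Step 3: induction.}
Let $n\ge2$ and write points as $(z,w)\in\DD\times\DD^{n-1}$. Let $r$ and
$C\ge2$ be the constants in dimension $n-1$, and put $U=r\DD^{n-1}$. Fix
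$\delta>0$ with $4e\sqrt{2\delta}\le\frac12$. Let $E$ be the set of
$z\in\delta\DD$ for which $\Pi(z,\cdot)$ satisfies the hypothesis in
dimension $n-1$. Let $E'$ be the set of $w\in U$ for which $\Pi(\cdot,w)$
satisfies the hypothesis of Step 1. If $\varepsilon$ is small, Fubini's
theorem and Chebyshev's inequality give
$$|E|\ge\tfrac12|\delta\DD|,\qquad
|U\setminus E'|\le\tfrac12\bigl|\tfrac12U\bigr| .$$
Let $f$ be the measurable function whose graph is $\Img\Pi$, defined
wherever $\Img\Pi$ is a graph. Up to null sets, $f(z,\cdot)$ is holomorphic
and bounded by $C$ on $U$ for $z\in E$. Likewise $f(\cdot,w)$ is
holomorphic and bounded by $1$ on $\frac12\DD$ for $w\in E'$.

Let $P_0,P_1,\dots$ be the orthonormal polynomials of $L^2(E)$, with
$\deg P_j=j$, and set
$$c_j(w)=\frac1{|E|}\int_Ef(z,w)\overline{P_j(z)} .$$
Each $c_j$ is holomorphic on $U$, and $|c_j|\le C$. For almost every
$w\in E'$ we may subtract from $f(\cdot,w)$ its Taylor terms of degree less
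than $j$ without changing $c_j(w)$. Cauchy's estimates then give
$|c_j(w)|\le2(2\delta)^j$. For any $w\in\frac12U$, the set $E'$ fills at
least half of the polydisc $w+\frac12U$. The sub-mean value inequality for
$\log|c_j|$ on this polydisc yields
$$|c_j|\le C(2\delta)^{j/2}\qquad\text{on }\tfrac12U .$$
By \eqref{eq:remez} and the choice of $\delta$, the series
$F(z,w)=\sum_jc_j(w)P_j(z)$ converges uniformly on
$\delta\DD\times\frac12U$. Its sum is holomorphic and bounded by $2C$.

It remains to identify $F$ with $f$. For almost every $w\in E'$, the
function $f(\cdot,w)$ is a uniform limit of polynomials on $\delta\DD$, so
it equals its expansion in $L^2(E)$. Thus $F=f$ almost everywhere on
$E\times(E'\cap\frac12U)$. By the identity theorem in $w$, this holds
almost everywhere on $E\times\frac12U$. Finally, for almost every
$w\in\frac12U$, the case $n=1$ shows that $\Img\Pi(\cdot,w)$ is a
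holomorphic subbundle over all of $\DD$. It agrees with the graph of
$F(\cdot,w)$ almost everywhere on $E$, hence on $\delta\DD$.
\end{proof}

\subsection{The singular set}
The rest is a classical removal of singularities (cf.\ \cite{Ri}). We use
two textbook facts.
\begin{itemize}
\item[(a)] If $\phi\in L^1_{\rm loc}(\RR^d)$ and $0\le a<d$, then
$t^{-a}\int_{B_t(x)}|\phi|\to0$ as $t\to0$, for all $x$ outside a set of
$a$-dimensional Hausdorff measure zero \cite[\S2.4.3]{EG}.
\item[(b)] (Levi) Let $V\subset\CC^{n-1}$ be a polydisc, and let
$V'\subset V$ be open and nonempty. A meromorphic function on
$(\{\frac12<|z|<1\}\times V)\cup(\DD\times V')$ extends meromorphically to
$\DD\times V$ \cite[Chapter 1]{Siu}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:UY}]
Let $S$ be the closed set of points which are not regular. An orthogonal
projection is determined by its image, so it suffices to show that $S$ is
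analytic of codimension at least two. If $n=1$, it is empty. Let $n\ge2$. By
\eqref{eq:density} and (a), $S$ has $(2n-2)$-dimensional Hausdorff measure
zero. In particular it does not disconnect any connected open set.

Work in a coordinate ball centred at a point $0\in S$. After a constant
change of frame, the subbundle $\Img\Pi$ on the complement of $S$ is
generically the graph of a matrix $f$ of meromorphic functions. The
projection $\CC^n\setminus\{0\}\to{\mathbb P}^{n-1}$ is locally Lipschitz,
so it maps $S\setminus\{0\}$ to a null set. Hence some complex line meets
$S$ only at $0$. Take it as the $z$-axis. After scaling, there is a polydisc
$V\ni0$ such that $S$ misses $\{\frac12\le|z|\le1\}\times V$. The projection
of $S\cap(\overline\DD\times V)$ to $V$ is closed and null, so its complement
$V'$ is open and nonempty. By (b), $f$ extends meromorphically to
$\DD\times V$. The extension agrees with $f$ off $S$, by connectedness.

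The Pl\"ucker coordinates of $\Img\Pi$ are thus meromorphic near $0$. Clear
their denominators and cancel common factors. The common zero set of the
resulting holomorphic functions has codimension at least two. It consists
exactly of the points at which the map to the Grassmannian does not extend
holomorphically, so it equals $S$ near $0$.
\end{proof}

\end{document}
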